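\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.9cm,right=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem*{recentprogress}{Recent Progress}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\wh}{\widehat}

\title{\large\bfseries\MakeUppercase{Maynard's variational quotient by averaging over dilations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the variational quantity of the Maynard--Tao sieve satisfies
\[
M_k>\log k-0.273
\]
for all large $k$, and we recover in full the asymptotic theorem of Lewulis, whose constant is $0.273572$. Averaging a single test function over its dilations removes the need to estimate any contour integral at finite $k$. The only numerical input is a sum of five elementary terms.
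\end{abstract}

\section{Introduction}

Let $p_n$ be the $n$-th prime and let $H_m:=\liminf_{n\to\infty}(p_{n+m}-p_n)$. Building on the work of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Zhang \cite{Zhang} showed that $H_1$ is finite. Maynard \cite{Maynard}, and independently Tao, then proved the finiteness of every $H_m$ by reducing it to the unboundedness of a variational quantity $M_k$. Maynard's estimate was $M_k>\log k-2\log\log k-2$ for large $k$. The Polymath8b project \cite{PM8b} sharpened this to
\[
\log k-O(1)\le M_k\le \frac{k}{k-1}\log k,
\]
so what remains to be understood is the bounded quantity $M_k-\log k$.

\begin{recentprogress}
Roeling \cite{Roeling} analysed a product test function through a stable limit law and obtained $M_k\ge\log k-C_*-o(1)$, where numerically $C_*\approx0.3343$. Lewulis \cite[Theorem 3]{Lewulis} proved an asymptotic expansion for such a function. He also lowered the constant to $0.273572$ by inserting a polynomial of degree $20$, selected and certified by computer. We know of no other proof of a bound of that strength.
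\end{recentprogress}

\subsection*{From primes to a variational problem}

\begin{defi}[Simplex and functionals]
Let $k\ge2$ and $\mathcal R_k:=\{t\in[0,\infty)^k: t_1+\dots+t_k\le1\}$. For a symmetric, square-integrable real function $F$ supported on $\mathcal R_k$, put
\[
I(F):=\int_{\mathcal R_k}F^2\,dt_1\cdots dt_k,\qquad
J(F):=\int_{\mathcal R_{k-1}}\Big(\int_0^\infty F\,dt_k\Big)^2dt_1\cdots dt_{k-1}.
\]
\end{defi}

\begin{defi}[Variational quotient]
$M_k$ is the supremum of $kJ(F)/I(F)$ over all such $F$ with $I(F)>0$.
\end{defi}

If $M_k>4m$, then every admissible $k$-tuple has infinitely many translates containing at least $m+1$ primes \cite{Maynard,PM8b}. This is the reason for studying $M_k$, but no arithmetic enters our proofs.

\subsection*{Sources of the simplification}

The proof in \cite{Lewulis} writes $I(F)$ and $J(F)$ as inverse Laplace transforms. It splits each contour into three ranges and controls them uniformly in $k$ by means of a monotonicity lemma and a tail lemma. The limiting integrals are then optimized and certified by computer. We make two changes.
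\begin{enumerate}
\item \emph{We do not invert the transform at finite $k$.} An upper bound for $M_k$ constrains every dilation of a test function. Averaging these constraints against a Fej\'er kernel gives an exact inequality between finitely many values of a Laplace transform. We can then let $k\to\infty$ at each point separately. The outcome is a series rather than an integral, so there is no quadrature error to bound.
\item \emph{We use a simpler test function}, namely
\[
F(t)=(1-t_1-\dots-t_k)^{1/4}\prod_{i=1}^k\Big(\frac1{1+at_i}+\frac1{4k}\Big),
\]
where $a$ is the parameter over which we average. The exponent $1/4$ and the added constant $1/(4k)$ take the place of the polynomial of degree $20$.
\end{enumerate}

Several ingredients are borrowed. The factors $1/(1+at_i)$ come from \cite{Maynard,PM8b}, and powers of $1-\sum t_i$ are the weights of \cite{GPY}. Evaluating product functions by transforms is due to \cite{Roeling,Lewulis}. The two lemmas of Section \ref{sec:W} are pointwise variants of calculations in \cite{Lewulis}, and we prove them from scratch. Shifting $a/k$ away from $\log k$ by a constant, and the stable law used in Section \ref{sec:asymptotic}, both appear in \cite{Roeling}. The positivity argument is the easy half of Herglotz's classical theorem.

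\begin{thm}\label{thm:main}
For all sufficiently large $k$ we have $M_k>\log k-0.273$. In particular,
\[
M_k\ge\log k-0.273572+o(1).
\]
\end{thm}

\begin{thm}\label{thm:expansion}
Let $\gamma$ be Euler's constant. For integers $m\ge0$, the integrals
\[
C_m:=\frac1{2\pi}\int_{-\infty}^{\infty}e^{i\gamma\tau}(1+i\tau)^{i\tau}\log^m(1+i\tau)\,d\tau
\]
converge absolutely and are real, and $C_0>0$. For all sufficiently large $k$,
\begin{equation}\label{eq:expansion}
M_k\ge\log k-2\Big(\gamma+\frac{C_1}{C_0}\Big)
+\frac1{\log k}\Big(\gamma^2+\frac{\pi^2}6+2\gamma\frac{C_1}{C_0}+\frac{C_2}{C_0}\Big).
\end{equation}
\end{thm}

Together these contain every assertion of \cite[Theorem 3]{Lewulis}, where \eqref{eq:expansion} carries an additional error term $O(\log^4k/k)$. That paper also gives computer-assisted bounds for $H_2,\dots,H_5$ \cite[Theorem 2]{Lewulis}, which it reports have since been improved by others. We do not reprove those bounds.

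\subsection*{AI declaration}

This note was written by an AI model (Claude). Table \ref{tab} was calculated without software and has not been machine-checked. The formulas needed to reproduce it on a pocket calculator are printed above it.

\section{Reduction to a finite sum}\label{sec:reduction}

Throughout, $L:=\log k$, and complex logarithms and powers take their principal values. For functions on $(0,\infty)$ and $\Re s>0$ we write
\[
\wh f(s):=\int_0^\infty f(x)e^{-sx}\,dx,\qquad (f_1*f_2)(x):=\int_0^xf_1(u)f_2(x-u)\,du.
\]
Fix $\theta\ge0$ and a finite real linear combination $h(x)$ of powers $x^\beta$ with $\beta\ge0$. Define
\[
g(u):=\frac1{u+1/k}+\theta,\qquad v:=g*h,\qquad
W:=\wh{g^2},\qquad U:=\wh{h^2},\qquad V:=\wh{v^2}.
\]
The functions $g,v,W,V$ depend on $k$, while $h$ and $U$ do not. Given $\sigma,\Delta>0$, we put $s_n:=\sigma+in\Delta$ for $n\in\mathbf Z$.

\begin{thm}[Averaging over dilations]\label{thm:average}
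Suppose that $M_k\le\lambda$, and let
\[
D:=W^{k-1}\Big(-\lambda W'U-\frac\lambda kWU'-V\Big).
\]
Then for all $\sigma,\Delta>0$, all real $T_0$ and all integers $N\ge1$,
\begin{equation}\label{eq:fejer}
\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)e^{in\Delta T_0}D(s_n)\ge0.
\end{equation}
\end{thm}

\begin{proof}
For $T>0$, consider the function on $\mathcal R_k$ given by
\[
F_T(t):=h(T-Tt_1-\dots-Tt_k)\prod_{i=1}^kg(Tt_i).
\]
The substitution $u_i=Tt_i$ gives
\[
I(F_T)=T^{-k}\big(h^2*(g^2)^{*k}\big)(T),\qquad
J(F_T)=T^{-k-1}\big(v^2*(g^2)^{*(k-1)}\big)(T).
\]
Since $kJ(F_T)\le\lambda I(F_T)$, the function
\[
f(T):=\frac{\lambda T}k\big(h^2*(g^2)^{*k}\big)(T)-\big(v^2*(g^2)^{*(k-1)}\big)(T)
\]
is non-negative. It has polynomial growth, and $\wh f=-\frac\lambda k(W^kU)'-W^{k-1}V=D$. Hence the left side of \eqref{eq:fejer} equals
\[
\int_0^\infty f(T)\,e^{-\sigma T}\,\frac1N\bigg|\sum_{j=0}^{N-1}e^{ij\Delta(T_0-T)}\bigg|^2dT\ge0.\qedhere
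\]
\end{proof}

\section{Pointwise behaviour of $W$ and $V$}\label{sec:W}

In the next two lemmas $s$ is fixed with $\Re s>0$, and $k\to\infty$. No uniformity in $s$ is needed.

\begin{lemma}\label{lem:W}
We have $W(s)/k\to1$ and
\begin{align}
-W'(s)&=L-1-\gamma-\log s+\frac{2\theta}s+\frac{\theta^2}{s^2}+o(1),\label{eq:Wprime}\\
\big(W(s)/k\big)^{k-1}&=(1+o(1))\,e^{(2\theta-s)(L-\gamma)}\,s^{s-2\theta}e^{\theta^2/s}.\label{eq:Wpower}
\end{align}
\end{lemma}

\begin{proof}
The standard expansion $E_1(z)=-\gamma-\log z+O(|z|)$ of the exponential integral gives
\[
E(s):=\int_0^\infty\frac{e^{-su}\,du}{u+1/k}=e^{s/k}E_1(s/k)=L-\gamma-\log s+O(L/k).
\]
Integrating by parts, we find that the transform of $(u+1/k)^{-2}$ is $k-sE(s)$. Therefore
\[
W(s)=k+(2\theta-s)E(s)+\theta^2/s,
\]
and in particular $W(s)/k\to1$. Differentiating and using $E'(s)=E(s)/k-1/s$ gives \eqref{eq:Wprime}. Taking logarithms gives
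\[
(k-1)\log\big(W(s)/k\big)=(2\theta-s)(L-\gamma-\log s)+\theta^2/s+O(L^2/k),
\]
which yields \eqref{eq:Wpower}.
\end{proof}

Define a linear operator $A$ by
\[
(Ah)(x):=h(x)\log x+\int_0^x\frac{h(x-u)-h(x)}u\,du+\theta\int_0^xh(u)\,du.
\]
With $\psi:=\Gamma'/\Gamma$, its action on powers is
\begin{equation}\label{eq:A}
Ax^\beta=x^\beta(\log x-d_\beta)+\frac{\theta x^{\beta+1}}{\beta+1},\qquad
d_\beta:=\int_0^1\frac{1-t^\beta}{1-t}\,dt=\gamma+\psi(\beta+1).
\end{equation}
We shall also use the formulas
\begin{equation}\label{eq:powers}
\wh{x^\nu}(s)=\frac{\Gamma(\nu+1)}{s^{\nu+1}},\qquad
\wh{x^\nu\log x}(s)=\big(\psi(\nu+1)-\log s\big)\frac{\Gamma(\nu+1)}{s^{\nu+1}}\qquad(\nu\ge0).
\end{equation}

\begin{lemma}\label{lem:V}
We have $V(s)=L^2U(s)+2L\,\wh{h\,Ah}(s)+o(L)$.
\end{lemma}

\begin{proof}
Since $\int_0^xdu/(u+1/k)=L+\log(x+1/k)$, we can write $v=Lh+r_k$, where
\[
r_k(x)=h(x)\log\Big(x+\frac1k\Big)+\int_0^x\frac{h(x-u)-h(x)}{u+1/k}\,du+\theta\int_0^xh(u)\,du.
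\]
For $h=x^\beta$ the middle integrand is dominated by $(x^\beta-(x-u)^\beta)/u$, whose integral is $d_\beta x^\beta$. By linearity, $r_k\to Ah$ pointwise, and $|r_k(x)|\le C(1+x)^C(1+|\log x|)$ with $C$ independent of $k$. Now apply dominated convergence to $v^2=L^2h^2+2Lhr_k+r_k^2$.
\end{proof}

\subsection*{The limiting inequality}

\begin{thm}\label{thm:limit}
Let $\mu$ be a real number such that $M_k\le\log k+\mu$ for infinitely many $k$. Put
\[
\Phi(s):=\Big(\mu-1-\gamma-\log s+\frac{2\theta}s+\frac{\theta^2}{s^2}\Big)U(s)-U'(s)-2\,\wh{h\,Ah}(s).
\]
Then for all $\sigma,\Delta>0$ and all real $B$,
\begin{equation}\label{eq:limit}
\sum_{n\in\mathbf Z}e^{in\Delta B}\,s_n^{\,s_n-2\theta}\,e^{\theta^2/s_n}\,\Phi(s_n)\ge0.
\end{equation}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:average} with $\lambda=L+\mu$ and $T_0=L-\gamma+B$. By Lemmas \ref{lem:W} and \ref{lem:V} the terms $L^2U$ cancel, and at each $s_n$ we have
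\[
-\lambda W'U-\frac\lambda kWU'-V=L\Phi+o(L).
\]
Together with \eqref{eq:Wpower}, this gives
\[
\frac{e^{in\Delta T_0}D(s_n)}{L\,k^{k-1}e^{(2\theta-\sigma)(L-\gamma)}}
\longrightarrow e^{in\Delta B}s_n^{\,s_n-2\theta}e^{\theta^2/s_n}\Phi(s_n)\qquad(k\to\infty).
\]
The denominator is positive and does not depend on $n$. Letting $k\to\infty$ in \eqref{eq:fejer} with $N$ fixed, we obtain \eqref{eq:limit} with the weights $\max(1-|n|/N,0)$ inserted. On the line $s=\sigma+i\tau$ we have
\begin{equation}\label{eq:decay}
|s^s|=|s|^\sigma e^{-|\tau|\arctan(|\tau|/\sigma)},\qquad \Phi(s)\ll\log(2+|\tau|).
\end{equation}
So the series converges absolutely, and we may let $N\to\infty$.
\end{proof}

\section{The numerical calculation}\label{sec:numerics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem is false. Then Theorem \ref{thm:limit} applies with $\mu=-0.273$. Take
\[
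h(x)=x^{1/4},\qquad\theta=B=\tfrac14,\qquad\sigma=2,\qquad\Delta=\tfrac32.
\]
Here $U(s)=\Gamma(3/2)s^{-3/2}$, so $-U'(s)=\frac3{2s}U(s)$. By \eqref{eq:A} we have $h\,Ah=x^{1/2}(\log x-d_{1/4})+\frac15x^{3/2}$, and \eqref{eq:powers} gives
\[
\wh{h\,Ah}(s)=U(s)\Big(\psi(3/2)-d_{1/4}-\log s+\frac3{10s}\Big).
\]
Inserting the classical values $\psi(3/2)=2-\gamma-2\log2$ and $d_{1/4}=4-\pi/2-3\log2$, we get $\Phi=UR$, where
\[
R(s):=\log s-c+\frac7{5s}+\frac1{16s^2},\qquad
c:=0.273+\pi+2\log2-3-\gamma=1.223671\ldots
\]
The terms of \eqref{eq:limit} with indices $n$ and $-n$ are complex conjugates. After division by $\Gamma(3/2)$, that inequality becomes
\begin{equation}\label{eq:S}
S:=w_0R(s_0)+2\sum_{n\ge1}\Re\big(w_nR(s_n)\big)\ge0,
\end{equation}
where $\tau_n:=3n/2$, $s_n=2+i\tau_n$ and $w_n:=e^{i\tau_n/4}s_n^{i\tau_n}e^{1/(16s_n)}$. Explicitly,
\[
\log|w_n|=-\tau_n\arctan\frac{\tau_n}2+\frac1{8(4+\tau_n^2)},\qquad
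\arg w_n=\frac{\tau_n}4+\frac{\tau_n}2\log(4+\tau_n^2)-\frac{\tau_n}{16(4+\tau_n^2)}.
\]

\begin{table}[ht]
\centering
\begin{tabular}{clrrlr}
\toprule
$n$&$s_n$&$|w_n|$&$\arg w_n$&$R(s_n)$&$\Re(w_nR(s_n))$\\
\midrule
0&$2$&1.03174&0.00000&$0.18510$&$0.19098$\\
1&$2+1.5i$&0.38858&1.73444&$0.14342+0.29790i$&$-0.12329$\\
2&$2+3i$&0.05293&4.58300&$0.27234+0.65528i$&$0.03253$\\
3&$2+4.5i$&0.00562&8.28734&$0.48427+0.89087i$&$-0.00569$\\
4&$2+6i$&0.00056&12.55726&$0.68952+1.03811i$&$0.00039$\\
\bottomrule
\end{tabular}
\caption{The first five terms of \eqref{eq:S}. Each number is within $10^{-5}$ of its true value.}
\label{tab}
\end{table}

By Table \ref{tab}, the terms with $n\le4$ contribute at most
\[
0.19098+2(-0.12329+0.03253-0.00569+0.00039)+9\cdot10^{-5}<-0.001.
\]
For $n\ge5$ we have $\arctan(\tau_n/2)>1.31$ and $7.5<|s_n|<2n$. Hence
\[
|w_n|\le e^{-1.965n+0.003}\le7^{-n},\qquad
|R(s_n)|\le\log(2n)-c+\frac\pi2+0.2\le0.6\,n.
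\]
These terms therefore contribute at most $1.2\sum_{n\ge5}n7^{-n}<0.0005$. Thus $S<0$, contradicting \eqref{eq:S}.
\end{proof}

\section{The asymptotic expansion}\label{sec:asymptotic}

The integrands defining $C_m$ decay exponentially by \eqref{eq:decay}, and $\tau\mapsto-\tau$ conjugates them. So the $C_m$ converge absolutely and are real. We will show that $C_0>0$ and that
\begin{equation}\label{eq:strict}
\liminf_{k\to\infty}\,(M_k-\log k)>\mu_0:=-2\Big(\gamma+\frac{C_1}{C_0}\Big).
\end{equation}
This proves Theorem \ref{thm:expansion}, because the last term of \eqref{eq:expansion} tends to $0$. Given the value $\mu_0\approx-0.3365$ computed in \cite{Lewulis}, \eqref{eq:strict} is immediate from Theorem \ref{thm:main}. The following argument avoids that computation by showing that $h=1$ is not a critical point.

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
We use one classical fact: there is a real random variable $Z$, totally skewed and stable of index $1$, with $\mathbf Ee^{-sZ}=s^s$ for $s>0$ \cite[Proposition 1.2.12]{ST}. Put $X:=\gamma-Z$. By analytic continuation, $\mathbf Ee^{sX}=e^{\gamma s}s^s$ for $\Re s>0$. For real $s\to\infty$ this outgrows every exponential, so $X$ is not bounded above.

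From now on $s=1+i\tau$. The finite measure $e^x\,\mathbf P(X\in dx)$ has the integrable Fourier transform $e^{\gamma s}s^s$, and hence a bounded density. Fourier inversion and Fubini's theorem give
\begin{equation}\label{eq:inversion}
\langle f\rangle:=\mathbf E\big[f(X)\mathbf 1_{X>0}\big]
=\frac1{2\pi}\int_{-\infty}^\infty e^{\gamma s}s^s\,\wh f(s)\,d\tau
\end{equation}
whenever $f(x)e^{-x}$ is integrable on $(0,\infty)$. By \eqref{eq:powers},
\[
\langle1\rangle=e^\gamma C_0,\qquad\langle\log x\rangle=-e^\gamma(\gamma C_0+C_1).
\]
Thus $C_0>0$ and $\mu_0\langle1\rangle=2\langle\log x\rangle$. Moreover, the derivative
\[
\frac d{ds}\big(e^{\gamma s}s^{s-1}\big)=e^{\gamma s}s^s\Big(\frac{1+\gamma+\log s}s-\frac1{s^2}\Big)
\]
has integral zero along our line, which says that $\langle1-\log x-x\rangle=0$. Consequently
\[
\langle\varphi\rangle=0,\qquad\text{where }\varphi(x):=\mu_0+x-1-\log x.
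\]

Suppose that \eqref{eq:strict} fails. Then \eqref{eq:limit} holds for every $\mu>\mu_0$, and by continuity also for $\mu=\mu_0$. Take $\theta=0$, $\sigma=1$ and $B=\gamma$, multiply by $\Delta$, and let $\Delta\to0$. In view of \eqref{eq:decay} the Riemann sums converge, and we obtain
\begin{equation}\label{eq:integral}
\frac1{2\pi}\int_{-\infty}^\infty e^{\gamma s}s^s\,\Phi(s)\,d\tau\ge0.
\end{equation}
When $\theta=0$, formulas \eqref{eq:A} and \eqref{eq:powers} show that $\wh{Af}=-(\gamma+\log s)\wh f$ for every combination of powers $f$. So $\Phi$ is the transform of
\[
(\mu_0-1+x)h^2+A(h^2)-2h\,Ah.
\]
Choose $h=1+tx^r$, with $t$ real and $r$ a positive integer. Since $A1=\log x$, the last expression equals $\varphi+2t\,x^r\varphi+t^2\chi$ for a real function $\chi$ independent of $t$. By \eqref{eq:inversion} and \eqref{eq:integral},
\[
2t\langle x^r\varphi\rangle+t^2\langle\chi\rangle\ge0\qquad\text{for all real }t.
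\]
This forces $\langle x^r\varphi\rangle=0$ for every $r$. On the other hand, choose $x_0>0$ with $\varphi\ge1$ on $[x_0,\infty)$. Then
\[
\langle x^r\varphi\rangle\ge(2x_0)^r\,\mathbf P(X>2x_0)-x_0^r\,\langle|\varphi|\rangle,
\]
which is positive for large $r$ because $X$ is not bounded above. This contradiction proves \eqref{eq:strict}.
\end{proof}

\section{Further remarks}

\begin{itemize}
\item We chose the parameters of Section \ref{sec:numerics} to keep the table short, and we make no claim that $0.273$ is optimal. By the upper bound of \cite{PM8b}, it cannot be replaced by a negative number.
\item Our argument gives no explicit threshold for $k$. Theorem \ref{thm:average} is exact for each $k$, so such a threshold would follow from explicit forms of Lemmas \ref{lem:W} and \ref{lem:V} at finitely many points.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{GPY} D.~A. Goldston, J.~Pintz and C.~Y. Y{\i}ld{\i}r{\i}m, \emph{Primes in tuples I}, Ann. of Math. (2) \textbf{170} (2009), 819--862.

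\bibitem{Lewulis} P.~Lewulis, \emph{Clusters of primes revisited}, arXiv:2610.41113 (2026).

\bibitem{Maynard} J.~Maynard, \emph{Small gaps between primes}, Ann. of Math. (2) \textbf{181} (2015), 383--413.

\bibitem{PM8b} D.~H.~J. Polymath, \emph{Variants of the Selberg sieve, and bounded intervals containing many primes}, Res. Math. Sci. \textbf{1} (2014), Art.~12.

\bibitem{Roeling} M.~P. Roeling, \emph{NeuralCert: certified computational discovery of extremal mathematical constructions}, arXiv:2609.30296 (2026).

\bibitem{ST} G.~Samorodnitsky and M.~S. Taqqu, \emph{Stable Non-Gaussian Random Processes}, Chapman \& Hall, New York, 1994.

\bibitem{Zhang} Y.~Zhang, \emph{Bounded gaps between primes}, Ann. of Math. (2) \textbf{179} (2014), 1121--1174.

\end{thebibliography}

\end{document}
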